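# A short proof of the uniqueness theorem for trees of manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Świątkowski proved that the limit of any dense, weakly saturated tree system of closed manifolds $M_1,\dots,M_k$ is the Jakobsche space $\mathcal X(M_1\#\cdots\#M_k)$. We prove this by a single back-and-forth argument. The only non-elementary input is the disc theorem, which is already needed to make $M_1\#\cdots\#M_k$ well defined. The proof covers topological manifolds of all dimensions, orientable or not. It also allows countable families and gives homogeneity of the limit.

## 1. Introduction

### Conventions

Manifolds are topological, of a fixed dimension $n\ge1$. A *disc* is the image of the closed unit ball under an embedding of $\mathbb R^n$, so discs are collared. A family of sets is *null* if, for each $\varepsilon>0$, only finitely many members have diameter at least $\varepsilon$.

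Fix a nonempty finite or countable family $\mathcal N$ of closed connected manifolds. We treat two cases together.

- **Oriented case.** All members of $\mathcal N$ are oriented. Then all manifolds below are oriented, and all homeomorphisms between manifolds and all connected sums respect orientations.
- **Unoriented case.** Some member of $\mathcal N$ is non-orientable. Then no orientations are used, and gluing maps are arbitrary.

A *type* is a finitely supported function $a:\mathcal N\to\{0,1,2,\dots\}$. We say that $M$ *occurs* in $a$ if $a(M)>0$. A *sum of type $a$* is any iterated connected sum of $a(M)$ copies of each $M\in\mathcal N$. The empty sum is $S^n$.

### Tree systems

We recall the definitions from [S1], whose arXiv numbering we use. A *tree system* $\Theta$ consists of:

- a countable tree $T$;
- for each vertex $t$, a sum $M_t$ of a specified type $a_t$;
- for each $t$, a null family of disjoint discs $\Delta_e\subset M_t$, indexed by the oriented edges $e$ starting at $t$;
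- for each edge, a gluing homeomorphism between $\partial\Delta_e$ and $\partial\Delta_{\bar e}$, where $\bar e$ is $e$ reversed.

For a finite subtree $F$, let $X_F$ be the connected sum of the $M_t$, $t\in F$, along the edges of $F$. The discs $\Delta_e$ for the edges $e$ leaving $F$ are the *free discs* of $X_F$. Let $K_F$ be $X_F$ minus the interiors of its free discs. Then $K_F\subset K_{F'}$ whenever $F\subset F'$. The *limit* of $\Theta$ is the set
$$\lim\Theta=\Big(\bigcup_F K_F\Big)\sqcup\operatorname{Ends}(T)$$
with the following topology. Let $U\subset K_F$ be an open set that contains or misses each $\partial\Delta_e$, for $e$ leaving $F$. Form $G(U)$ by adding to $U$, for each such $e$ with $\partial\Delta_e\subset U$, all the sets $K_{\{t\}}$ and all the ends that lie beyond $e$. The sets $G(U)$ form a basis.

The system is *dense* if, for each $t$, the discs in $M_t$ have dense union. Every vertex then has infinite valence. A *half-tree* is a component of $T$ minus an open edge. The system is *weakly saturated* if, for each $M\in\mathcal N$, every half-tree contains a vertex $t$ such that $M$ occurs in $a_t$.

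**Theorem 1.** *Let $\Theta$ and $\Theta'$ be dense, weakly saturated tree systems for $\mathcal N$. Then $\lim\Theta$ and $\lim\Theta'$ are homeomorphic. The homeomorphism can be chosen to take any given point to any given point.*

Suppose $\mathcal N=\{M_1,\dots,M_k\}$. A dense system $\Theta'$ in which every vertex manifold is $M_1\#\cdots\#M_k$ is weakly saturated. Its limit is, by definition, the Jakobsche space $\mathcal X(M_1\#\cdots\#M_k)$. Theorem 1 therefore gives
$$\lim\Theta\cong\mathcal X(M_1\#\cdots\#M_k).$$
When each $M_t$ is a single member of $\mathcal N$, this is [S1, Theorem 3.E.2]. Theorem 1 also shows that Jakobsche spaces are well defined and homogeneous [S1, 1.E.2.3, 1.E.4.2, 3.D.1]. In Section 5 we deduce the inverse-sequence form [S1, Corollary 3.E.4].

### Previous work

Trees of manifolds go back to Jakobsche [J1, J2] and to Ancel and Siebenmann [AS]. Jakobsche proved uniqueness and homogeneity for finite or countable oriented families. He assumed the stronger condition that each member of $\mathcal N$ is attached directly to each $M_t$ along a dense family of discs. Stallings [St] treated non-orientable PL manifolds.

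The theorem under weak saturation, for finite $\mathcal N$, is due to Świątkowski [S1]. It is the form used to identify boundaries of groups in [S2] and [BL], and I know of no other proof of it. That proof rests on Toruńczyk's lemma, which says that any two dense null families of disjoint discs are ambiently homeomorphic. It develops consolidations, tree decompositions and subdivisions, and proves that they preserve limits [S1, 3.A–3.C]. It then rebuilds the given system as a "2-saturated" one, and rebuilds that as a system of copies of one manifold. Homogeneity takes a further argument, which uses a shrinking theorem for decompositions.

### What is new

The proof below uses neither Toruńczyk's lemma, nor a shrinking theorem, nor any operation on tree systems. We never match infinite families of discs. Instead we write the limit as an inverse limit of manifolds in which each bonding map is a homeomorphism over the complement of a finite set. Over any small disc, arbitrarily many copies of each $M\in\mathcal N$ eventually appear. This gives an approximate lifting property (Lemma 2), and uniqueness follows by going back and forth.

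The main contribution is this proof. The extension of the weakly saturated case to countable $\mathcal N$ is a by-product.

Several ingredients have precedents. Comparing inverse limits through approximately commuting diagrams goes back to Brown [Br] and Mioduszewski [Mi]. The use of a lifting property follows projective Fraïssé theory [IS, BK]. Bonding maps that collapse summands to points appear in [S1, 1.D, 3.E.5] and [S2]. The concentric levels in Lemma 5 are a standard device from Bing's shrinking arguments; see [Da]. We prove everything we need from these sources.

## 2. Caps and pinches

We use the following standard consequence of the annulus and stable homeomorphism theorems [Ki, Qu]. See [FNOP, §5] or [Li, §3] for the oriented case, and [GS, §1.5] for the non-orientable case.

**Disc theorem.** *A homeomorphism between two discs in a closed connected manifold $A$ extends to a homeomorphism of $A$, provided that it preserves orientation when $A$ is orientable.*

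This theorem makes connected sums well defined. Call a type *definite* if we are in the oriented case, or if a non-orientable manifold occurs in it. Any two sums of the same definite type are homeomorphic. In the unoriented case, one starts from a non-orientable summand and attaches the others one at a time, in any order.

A *cap of type $a$* is a manifold homeomorphic to $A\setminus\operatorname{int}\Delta$, where $A$ is a sum of type $a$ and $\Delta$ is a disc. A cap may have several types, which will not matter. A disc is a cap of type $0$. If a disc in the interior of a cap of type $a$ is replaced by a cap of type $b$, the result is a cap of type $a+b$.

**(E)** *If $P$ and $Q$ are caps of the same definite type, then every homeomorphism $\partial P\to\partial Q$ extends to a homeomorphism $P\to Q$.*

Indeed, write $P=A\setminus\operatorname{int}\Delta$ and $Q=A\setminus\operatorname{int}\Delta'$. Cone the given map to a homeomorphism $\Delta\to\Delta'$ and apply the disc theorem.

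**Definition.** A *pinch* is a continuous map $f:Y\to Z$ of closed connected manifolds, together with a finite set $S_f\subset Z$ and a type $\tau_f(s)$ for each $s\in S_f$, such that:

- $f$ is a homeomorphism over $Z\setminus S_f$, meaning that it maps the preimage of this set homeomorphically onto it;
- each $s\in S_f$ has arbitrarily small disc neighbourhoods whose preimages are caps of type $\tau_f(s)$.

Pinches are surjective, and homeomorphisms are pinches. We put $\tau_f=0$ off $S_f$, and $\tau_f(E)=\sum_{s\in E}\tau_f(s)$ for $E\subset Z$. We may always add finitely many points of type $0$ to $S_f$.

Let $Q\subset Z$ be a cap of type $a$ whose boundary misses $S_f$. Its preimage is obtained by replacing small discs about the points of $S_f\cap Q$ by caps. Hence
$$f^{-1}(Q)\text{ is a cap of type }a+\tau_f(Q).\tag{1}$$
Applying (1) twice to small discs shows that a composite $fg$ of pinches is a pinch, with $S_{fg}=S_f\cup f(S_g)$ and
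$$\tau_{fg}(E)=\tau_f(E)+\tau_g(f^{-1}(E)).\tag{2}$$

**Collapses.** Let $Y$ be obtained from $Z$ by replacing a disc $D$ by a cap $P$ of type $a$. Identify $D$ with the unit ball, so that $\partial P=S^{n-1}$. Choose a collar $c:S^{n-1}\times[0,1]\to P$ with $c(v,0)=v$, and a decreasing homeomorphism $\lambda$ of $[0,1]$. Define a map $Y\to Z$ by the identity outside $P$, by
$$c(v,r)\mapsto\lambda(r)\,v$$
on the collar, and by $0$ on the rest of $P$. We call this map a *collapse*.

The preimage of a small round ball about $0$ is $P$ minus an initial part of the collar, which is homeomorphic to $P$. So a collapse is a pinch with one singular point, of type $a$.

## 3. The back-and-forth argument

Consider a sequence of pinches
$$S^n=X_0\xleftarrow{p_0}X_1\xleftarrow{p_1}X_2\xleftarrow{p_2}\cdots.$$
Write $p_{ij}:X_j\to X_i$ for the composites and $\tau_{ij}$ for $\tau_{p_{ij}}$. Let $X$ be the inverse limit, with points $x=(x_i)$. The projections $X\to X_i$ are surjective. We choose the metrics inductively so that every $p_i$ is 1-Lipschitz, by adding to the metric of $X_{i+1}$ the pullback of that of $X_i$.

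Call the sequence *rich* if, for each $i$, each nonempty open $U\subset X_i$ and each $M\in\mathcal N$, there is $j>i$ such that $M$ occurs in $\tau_{ij}(U)$. We can then apply the same condition to $p_{ij}^{-1}(U)$, and so on. By (2),
$$\tau_{ij}(U)(M)\to\infty\quad\text{as }j\to\infty.\tag{3}$$

**Lemma 2 (lifting).** *Let $(X_i,p_i)$ be rich, let $f:Y\to X_i$ be a pinch, and let $\delta>0$. Then there are $j>i$ and a pinch $g:X_j\to Y$ such that $fg$ is $\delta$-close to $p_{ij}$. Given $x\in X$ and $y\in Y$ with $f(y)=x_i$, we can also arrange that $g(x_j)=y$.*

*Proof.* Add $x_i$ to $S_f$. Choose disjoint disc neighbourhoods $D_s$ of the points $s\in S_f$, of diameter less than $\delta$, whose boundaries miss the countable set $\bigcup_j S_{p_{ij}}$. In a chart about $s$, all but countably many small radii will do.

By (1), the sets $Q_s=f^{-1}(D_s)$ and $P_s=p_{ij}^{-1}(D_s)$ are caps, of types $\tau_f(s)$ and $b_s=\tau_{ij}(D_s)$ respectively. By (3), we can fix $j$ so large that every $b_s$ is definite and satisfies $b_s\ge\tau_f(s)$.

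Outside the interiors of the $P_s$, put $g=f^{-1}p_{ij}$. This maps each $\partial P_s$ homeomorphically onto $\partial Q_s$. Replace a disc in $\operatorname{int}Q_s$ by a cap of type $b_s-\tau_f(s)$. The result is a cap $Q_s^+$ of type $b_s$, with the same boundary as $Q_s$. By (E), $g|_{\partial P_s}$ extends to a homeomorphism $P_s\to Q_s^+$. Define $g$ on $P_s$ to be this homeomorphism followed by a collapse $Q_s^+\to Q_s$.

Up to homeomorphisms, $g$ is a collapse over each $Q_s$ and is $p_{ij}$ elsewhere. So $g$ is a pinch. The maps $fg$ and $p_{ij}$ agree outside the $P_s$, and both send $P_s$ into $D_s$. So they are $\delta$-close.

Finally, for $s=x_i$, both $g(x_j)$ and $y$ lie in the connected manifold $\operatorname{int}Q_s$. Compose $g$ with a homeomorphism of $Y$ that is supported there and takes $g(x_j)$ to $y$. ∎

**Proposition 3.** *Let $X$ and $X'$ be the limits of two rich sequences, and let $x^*\in X$ and $x'^*\in X'$. Then some homeomorphism $X\to X'$ takes $x^*$ to $x'^*$.*

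*Proof.* We construct indices $i_k$, with $i_0=i_1=0$ and $i_{k+2}>i_k$. Put $Z_k=X_{i_k}$ for even $k$, and $Z_k=X'_{i_k}$ for odd $k$. Let $q_k:Z_{k+2}\to Z_k$ be the bonding map. For $w=(x,x')\in X\times X'$, let $w_k\in Z_k$ be the corresponding coordinate of $x$ or of $x'$. Put $w^*=(x^*,x'^*)$.

Along with the indices, we construct pinches $f_k:Z_{k+1}\to Z_k$ with $f_k(w^*_{k+1})=w^*_k$, and numbers $0<\delta_k\le2^{-k}$, such that:

- (a) $f_kf_{k+1}$ is $\delta_k/2$-close to $q_k$;
- (b) if $d(u,v)\le\delta_{k+1}$ in $Z_{k+1}$, then $d(f_ku,f_kv)\le\delta_k/2$.

Start with $\delta_0=1$ and a rotation $f_0$ of $S^n$ taking $w_1^*$ to $w_0^*$. Given $f_k$ and $\delta_k$, Lemma 2 provides $i_{k+2}$ and $f_{k+1}$, and uniform continuity provides $\delta_{k+1}$.

Now put
$$R_k=\{w\in X\times X' : d(w_k,f_kw_{k+1})\le\delta_k\}.$$
This compact set contains $w^*$. It projects onto both $X$ and $X'$, because $f_k$ and all coordinate projections are surjective. If $w\in R_{k+1}$, then (a) and (b) give
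$$d(w_k,f_kw_{k+1})\le d(q_kw_{k+2},f_kf_{k+1}w_{k+2})+d(f_kf_{k+1}w_{k+2},f_kw_{k+1})\le\delta_k.$$
Thus $R_{k+1}\subset R_k$. By compactness, $R=\bigcap_kR_k$ still projects onto both factors.

Suppose $(x,x')$ and $(y,x')$ lie in $R$. Then $d(x_{i_k},y_{i_k})\le2\delta_k$ for all even $k$. The bonding maps are 1-Lipschitz, so $x=y$. Odd $k$ give the same conclusion with the factors exchanged. Both projections from the compact set $R$ are therefore continuous bijections. Hence $R$ is the graph of a homeomorphism, and it contains $w^*$. ∎

## 4. Tree systems give rich sequences

Let $\Theta$ be a tree system. Let $F_1\subset F_2\subset\cdots$ be finite subtrees with union $T$, such that each vertex of $F_{i+1}\setminus F_i$ is adjacent to $F_i$. Write $X_i=X_{F_i}$ and $K_i=K_{F_i}$. Then $X_{i+1}$ is obtained from $X_i$ by replacing finitely many free discs $D$ by caps $P_D$.

The next lemma unwinds the definition of $\lim\Theta$. It is a version of [S1, Theorem 2.B.4] for manifolds, and we include its proof.

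**Lemma 4.** *Let $p_i:X_{i+1}\to X_i$ be continuous maps that are the identity outside the interiors of the new caps and send each $\operatorname{int}P_D$ into $\operatorname{int}D$. Suppose that, for each $i$,*
$$\sup\{\operatorname{diam}p_{ij}(D): D\text{ a free disc of }X_j\}\to0\quad\text{as }j\to\infty.\tag{4}$$
*Then $\varprojlim(X_i,p_i)$ is homeomorphic to $\lim\Theta$.*

*Proof.* We first define a bijection $\beta:\varprojlim X_i\to\lim\Theta$. Let $x=(x_i)$ be a thread. If $x_i\in K_i$ for some $i$, then $x_j=x_i$ for all $j\ge i$, and we let $\beta(x)$ be this point. Such threads correspond bijectively to the points of $\bigcup K_i$.

Otherwise each $x_i$ lies in $\operatorname{int}\Delta_{e_i}$ for an edge $e_i$ leaving $F_i$. The edge $e_{i+1}$ either equals $e_i$ or starts where $e_i$ ends. Since the $F_i$ exhaust $T$, these edges trace a ray. Let $\beta(x)$ be its end.

Conversely, an end lies beyond a unique edge $e_i$ leaving $F_i$. The map $p_i$ sends $\Delta_{e_{i+1}}$ into $\Delta_{e_i}$, and into its interior if $e_{i+1}\ne e_i$. By compactness and (4), exactly one thread has $x_i\in\Delta_{e_i}$ for all $i$, and its coordinates lie in the interiors. So $\beta$ is bijective.

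Now we compare the topologies. Call an open set $V\subset X_i$ *good* if it contains or misses each free disc. For closed $C\subset X_i$, the union of $C$ and the free discs that meet $C$ is closed, by nullity. Its complement $V_C$ is therefore good.

Taking $C=K_i\setminus U$ shows that the sets $U\subset K_i$ allowed in the definition of $G(U)$ are exactly the sets $V\cap K_i$ with $V$ good. Other finite subtrees $F$ give no further basic sets, since $G(U)=G(G(U)\cap K_i)$ when $U\subset K_F$ and $F\subset F_i$. By the definition of $\beta$,
$$\beta^{-1}\big(G(V\cap K_i)\big)=\{x:x_i\in V\}.$$

It remains to check that the sets on the right form a basis of the inverse limit. Let $x$ be a thread and let $W\subset X_i$ be an open neighbourhood of $x_i$. Put $C=X_j\setminus p_{ij}^{-1}(W)$. By (4), for large $j$ no free disc of $X_j$ both contains $x_j$ and meets $C$. Then $x_j\in V_C\subset p_{ij}^{-1}(W)$, as required. ∎

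To obtain (4) with collapses as bonding maps, we choose the radial function $\lambda$ suitably.

**Lemma 5.** *Let a disc $D$ be replaced by a cap $P$. Let $\mathcal A$ be a null family of compact subsets of $\operatorname{int}P$, and let $\varepsilon>0$. Then some collapse $P\to D$ maps every member of $\mathcal A$ to a set of diameter less than $\varepsilon$.*

*Proof.* By uniform continuity, we may use the Euclidean metric of the unit ball $D$. Fix an integer $m>3/\varepsilon$ and a collar with coordinates $(v,r)$. There are only finitely many members of $\mathcal A$ on whose intersection with the collar $v$ varies by at least $1/m$. Shorten the collar so that it misses them. Rescale $r$ to run over $[0,1]$, and put $r=1$ off the collar.

Choose $1=r_m>r_{m-1}>\dots>r_1>r_0=0$, in this order, so that no member of $\mathcal A$ meets both $\{r\le r_k\}$ and $\{r\ge r_{k+1}\}$. This is possible because only finitely many members meet both $\{r\le r_{k+1}/2\}$ and $\{r\ge r_{k+1}\}$, and $r$ has a positive minimum on each of them.

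Take $\lambda$ with $\lambda(r_k)=1-k/m$. On each member of $\mathcal A$, the radius $\lambda(r)$ varies by at most $2/m$. The direction $v$, where defined, varies by less than $1/m$. So the image has diameter at most $3/m$. ∎

**Proof of Theorem 1.** By Proposition 3, it suffices to show that the limit of a dense, weakly saturated system $\Theta$ is homeomorphic to the limit of a rich sequence.

Exhaust $T$ by subtrees $F_i$ with exactly $i$ vertices. Then $X_{i+1}$ is obtained from $X_i$ by replacing one free disc by a cap $P_i$. This cap has type $a_t$, where $t$ is the new vertex. Using Lemma 5 and uniform continuity, choose collapses $p_i:X_{i+1}\to X_i$ successively, so that every free disc of $X_{i+1}$ lying in $P_i$ has image of diameter less than $1/i$ in each of $X_1,\dots,X_i$.

*Condition (4) holds.* Fix $l\ge i$ and let $j\ge l$. A free disc of $X_j$ either first appeared in some $P_m$ with $m\ge l$, or is a free disc of $X_l$. In the first case its image in $X_i$ has diameter less than $1/l$. By nullity, the same bound holds for all but finitely many free discs of $X_l$. For large $j$, these exceptions have all been replaced. This proves (4), so $\varprojlim X_i\cong\lim\Theta$ by Lemma 4.

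*The sequence is rich.* Let $i\ge1$, let $U\subset X_i$ be nonempty and open, and let $M\in\mathcal N$. Choose a nonempty open set $U'$ with closure in $U$. The free discs of $X_j$ have dense union, so one of them, say $\Delta_e$, meets $p_{ij}^{-1}(U')$. If $j$ is large, then $p_{ij}(\Delta_e)\subset U$ by (4).

By weak saturation, $M$ occurs in $a_t$ for some vertex $t$ beyond $e$. Let $p_l$ be the collapse at the step where $t$ is added. Its singular point has type $a_t$ and projects into $\Delta_e$, hence into $U$. By (2), $M$ occurs in $\tau_{i,l+1}(U)$.

Finally, $X_1$ is obtained from $X_0=S^n$ by replacing a hemisphere by a cap. Let $p_0$ be a corresponding collapse. This does not change the limit, and by (2) the richness condition for $i=0$ follows from that for $i=1$. ∎

## 5. The inverse-sequence form

A *weak Jakobsche sequence* for $\mathcal N$ [S1, Definition 3.E.3] is an inverse sequence $(X_i,\pi_i)_{i\ge1}$ of closed connected manifolds, with $X_1$ homeomorphic to a member of $\mathcal N$. Each $X_i$ carries a finite family $\mathcal D_i$ of disjoint discs, labelled by members of $\mathcal N$, and the following conditions hold.

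- **(J1)** The map $\pi_i$ is a homeomorphism over the complement of the interiors of these discs. If $D\in\mathcal D_i$ has label $M$, then $P_D=\pi_i^{-1}(D)$ is homeomorphic to $M$ minus the interior of a disc.
- **(J2)** If $i<j$, $E\in\mathcal D_i$ and $D\in\mathcal D_j$, then $\pi_{ij}(D)$ misses $\partial E$.
- **(J3)** For each $i$, the family of sets $\pi_{ij}(D)$, indexed by $j\ge i$ and $D\in\mathcal D_j$, is null.
- **(J4)** For each $i$ and each $M\in\mathcal N$, those of these sets for which $D$ has label $M$ have dense union in $X_i$.

Our orientation convention applies to the homeomorphisms in this definition.

**Corollary 6.** *The limit of a weak Jakobsche sequence for $\mathcal N$ is homeomorphic to the space in Theorem 1. For $\mathcal N=\{M_1,\dots,M_k\}$, it is $\mathcal X(M_1\#\cdots\#M_k)$.*

*Proof.* As in [S1], we read off a tree system from the sequence. By (J1) and invariance of domain, $\partial P_D=\pi_i^{-1}(\partial D)$. So we may regard $X_{i+1}$ as $X_i$ with each $D\in\mathcal D_i$ replaced by $P_D$. Then $\pi_i$ is the identity outside the interiors of these caps, and sends $\operatorname{int}P_D$ into $\operatorname{int}D$.

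The vertices of the tree are a root $o$ and the members of $\bigsqcup_j\mathcal D_j$. Put $M_o=P_o=X_1$, and let $M_D$ be $P_D$ with a ball attached.

Let $D\in\mathcal D_j$. By (J2), for each $i<j$ the connected set $\pi_{ij}(D)$ either misses $\bigcup\mathcal D_i$ or lies in the interior of some $E\in\mathcal D_i$. The *parent* of $D$ is this $E$ for the largest possible $i$, or $E=o$ if there is none. All discs replaced at stages between those of $E$ and $D$ miss the image of $D$. So $D$ is already present as a disc in $\operatorname{int}P_E$, and the children of $E$ are disjoint there. They form a null family by (J3). We assign to the edge from $E$ to $D$ the disc $D\subset M_E$, and to the reversed edge the ball attached to $P_D$. This defines a tree system $\Theta$.

Let $F_i$ consist of $o$ and the members of $\mathcal D_1,\dots,\mathcal D_{i-1}$. Then $X_{F_i}=X_i$. Every free disc of $X_j$ belongs to some $\mathcal D_l$ with $l\ge j$, so (J3) gives (4). By Lemma 4, $\varprojlim(X_i,\pi_i)\cong\lim\Theta$.

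Each $D\in\mathcal D_j$ with $j\ge i$ lies beyond a unique edge $e$ leaving $F_i$, and then $\pi_{ij}(D)\subset\Delta_e$. So (J4) shows that the free discs have dense union in every $X_i$, which means that $\Theta$ is dense. It also shows that every label occurs beyond every edge leaving $F_i$. Since vertices have infinite valence, every half-tree contains all the vertices beyond some such edge, for some $i$. Thus $\Theta$ is weakly saturated, and Theorem 1 applies. ∎
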